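\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{assumption}{Assumption}

\begin{document}

\title{\LARGE\bf An elementary proof of the\\ triviality of Bloch bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of G.~Panati says that a time-reversal symmetric family of Bloch
projectors has a smooth periodic orthonormal frame if the dimension is at most
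three or the rank is one. We give a short self-contained proof. All the vectors
but one are obtained by projecting random trial vectors. The last is read off
from a Slater determinant, which is made periodic by removing a scalar phase.
The proof needs no characteristic class, no homotopy of unitary matrices and no
smoothing, and it yields analytic frames when the projectors are analytic.
\end{abstract}

\section{Introduction}

The Bloch-Floquet transform decomposes a periodic Schr\"odinger operator
\begin{equation}\label{Hamiltonian}
H=-\Delta+V_\Gamma
\end{equation}
into operators $H(k)$ with discrete spectrum, labelled by the crystal momentum
$k$. A group of $m$ eigenvalues that stays away from the others defines a family
of spectral projectors $P(k)$ of rank $m$, smooth and periodic in $k$. To describe
these bands by localized Wannier functions one needs vectors rather than
projectors, which leads to the following problem.

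\medskip
\noindent\textbf{Question:} does $\Ran P(k)$ have an orthonormal basis that is
smooth (or analytic) and periodic in $k$?
\medskip

Under time-reversal symmetry the answer is yes for $m=1$, by work of Nenciu
\cite{Ne} and of Helffer and Sj\"ostrand \cite{HS}. Panati \cite{Pa} proved that it
is yes for every $m$ in dimension $d\le3$. The proofs of this theorem that we
know are of two kinds.

The topological proofs show that the integer first Chern class vanishes and then
appeal to a classification of bundles. In \cite{Pa} the classification comes from
the homotopy type of $BU(m)$. A quicker way, written out by Auckly and Kuchment
\cite[Section~3]{AK}, is to split off $m-1$ trivial lines by extending sections
cell by cell; see \cite{BTY} for a recent use of this splitting. One then still
needs the Chern class, its vanishing, and the classification of line bundles.

The constructive proofs \cite{FMP,CHN,CMM,GLS} build a frame that fails to match
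at the boundary of a cell, and remove the $U(m)$-valued mismatch. The simplest we
know is that of Gontier, Levitt and Siraj-Dine \cite{GLS}. At each step of an
induction on $d$, it contracts the mismatch column by column, using Sard's lemma
and a further parallel transport for each column. The last column is handled by
identifying a winding number with a Chern number, and the resulting continuous
frame is smoothed afterwards.

In the proof below the two hypotheses are used separately, each in one short
lemma. The bound on the dimension is used only through the fact that $|x|^{-d}$ is
locally integrable on $\CC^m$ for $d<2m$, but not on $\R^d$. This produces $m-1$
vectors, which are smooth and periodic from the start. Time-reversal symmetry is
used only to show that a real-valued phase is even. This produces the last
vector. The only topological fact needed is that a smooth function of modulus one
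on $\R^n$ has a smooth argument. The unitary operator intertwining $P(0)$ and
$P(k)$ is then given by a formula, so Kuiper's theorem on the infinite-rank
complement is not needed either.

What we contribute is this shorter route; its ingredients have precedents.
Splitting a bundle into a trivial part and its determinant is a classical idea,
and \cite{AK} is the closest instance. Projecting trial vectors is standard
practice in computations \cite{MV}. Lemma~\ref{Lem trial} is a case of
Bulinskaya's lemma on random fields, and the use of negative moments to prove it
follows an idea in \cite{NS}. Lemma~\ref{Lem line} is Nenciu's theorem. We prove it
by the scalar case of the transport scheme of \cite{CHN}, modified so that no
commutation relation between time reversal and lattice translations is required.
The extension \eqref{tau} is also taken from \cite{CHN}, and \eqref{reflection} is
a block Householder transformation, as in \cite{SB}. Everything we use from
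these sources is proved here.

Section~\ref{Sec main} contains the statements and proofs.
Sections~\ref{Sec Schr} and~\ref{Sec Dirac} check the hypotheses for
Schr\"odinger and Dirac operators.

\section{The main result}\label{Sec main}

\subsection{Assumptions and statements}

Let $\Hi$ be a separable complex Hilbert space, with inner product linear in the
second argument and unitary group $\UU(\Hi)$. Let $\Lambda\subset\R^d$ be a lattice
of rank $d$.

\begin{assumption}[P]
The $P(k)$, $k\in\R^d$, are orthogonal projectors on $\Hi$ of finite rank
$m\ge1$, and
\begin{description}
\item[$\mathrm{(P_1)}$] $k\mapsto P(k)$ is smooth in the operator norm;
\item[$\mathrm{(P_2)}$] for some group homomorphism $\tau:\Lambda\to\UU(\Hi)$,
\[
P(k+\la)=\tau(\la)^{-1}P(k)\,\tau(\la),\qquad k\in\R^d,\ \la\in\Lambda .
\]
\end{description}
\end{assumption}

A map $\ph$ on $\R^d$, with values in $\Hi$ or in $\UU(\Hi)$, is \emph{equivariant}
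if $\ph(k+\la)=\tau(\la)^{-1}\ph(k)$ for all $k\in\R^d$ and $\la\in\Lambda$. A
\emph{section} of $P$ is a smooth equivariant map with $\ph(k)\in\Ran P(k)$ for all
$k$. It is a \emph{unit section} if $\|\ph(k)\|=1$ for all $k$.

\begin{theorem}[Panati]\label{Th main}
Suppose that Assumption $\mathrm{(P)}$ holds and that
\begin{description}
\item[$\mathrm{(P_3)}$] $P(-k)=C\,P(k)\,C^{-1}$ for all $k$, for some antiunitary
operator $C$.
\end{description}
Let $d\le3$ or $m=1$. Then
\begin{description}
\item[$\mathrm{(A)}$] there are sections $\ph_1,\dots,\ph_m$ of $P$ that form an
orthonormal basis of $\Ran P(k)$ at every $k$.
\end{description}
Moreover, unless $\dim\Hi<\infty$ and $d\ge4$,
\begin{description}
\item[$\mathrm{(B)}$] there is a smooth equivariant map $U:\R^d\to\UU(\Hi)$ with
$U(k)^*P(k)\,U(k)=P(0)$ for all $k$.
\end{description}
\end{theorem}

Property (A) is the triviality of the Bloch bundle: the map
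$(k,z)\mapsto\sum_a z_a\ph_a(k)$ descends to a smooth unitary trivialization over
$\R^d/\Lambda$.

The statement differs from \cite[Theorem~1]{Pa} in two respects. We do not assume
$C^2=1$. We also make an exception in (B), which never arises for the
infinite-dimensional spaces to which \cite{Pa} applies the theorem. The exception
cannot be dropped, as Proposition~\ref{Prop example} shows.

The proof rests on two facts, established in Section~\ref{Sec lemmas}. A family
satisfying (P) has a unit section
\begin{itemize}
\item if $d<2m$, with or without $\mathrm{(P_3)}$ (Lemma~\ref{Lem trial});
\item if $m=1$ and $\mathrm{(P_3)}$ holds, in any dimension (Lemma~\ref{Lem line}).
\end{itemize}
Since no cut-off function appears anywhere, the same proof answers the analytic
form of the Question.

\begin{theorem}\label{Th analytic}
If $P$ in Theorem~\ref{Th main} is real analytic, then the $\ph_a$ and $U$ can be
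chosen to extend holomorphically to a strip
$\{z\in\CC^d:|\mathrm{Im}\,z_j|<b \text{ for all } j\}$, for some $b>0$.
\end{theorem}

We make no claim about the size of $b$. In \cite{Pa} a prescribed strip is reached
by applying the Oka principle to Theorem~\ref{Th main}, a step that does not depend
on how Theorem~\ref{Th main} is proved.

\subsection{Proof of the main results}

After a linear change of variables, $\Lambda=\Z^d$. By the spectral theorem, the
images under $\tau$ of the $d$ standard generators can be written as $\E^{\I X_j}$,
with commuting bounded self-adjoint operators $X_j$. Hence
\begin{equation}\label{tau}
\tau(k):=\E^{\I(k_1X_1+\dots+k_dX_d)}
\end{equation}
extends $\tau$ to a norm-analytic homomorphism $\R^d\to\UU(\Hi)$. We keep these
conventions throughout Section~\ref{Sec main}.

\begin{proof}[Proof of Theorem~\ref{Th main}, part $\mathrm{(A)}$]
For $m=1$ this is Lemma~\ref{Lem line}, so let $m\ge2$ and $d\le3$.
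Lemma~\ref{Lem trial} gives a unit section $\ph_1$ of $P$. The family
$P-|\ph_1\rangle\langle\ph_1|$ again satisfies (P), and we can repeat as long as the
rank is at least two. We obtain orthonormal sections $\ph_1,\dots,\ph_{m-1}$, and a
remainder $Q=P-\sum_{a<m}|\ph_a\rangle\langle\ph_a|$ of rank one.

Let $\widehat P(k)$, $\widehat\tau(\la)$ and $\widehat C$ be the $m$-th tensor powers
of $P(k)$, $\tau(\la)$ and $C$, restricted to the antisymmetric space
$\bigwedge^m\Hi$. They satisfy $\mathrm{(P_1)}$--$\mathrm{(P_3)}$, and $\widehat P(k)$
has rank one: its range is spanned by the Slater determinant of any orthonormal
basis of $\Ran P(k)$. By Lemma~\ref{Lem line}, $\widehat P$ has a unit section
$\Psi$. Define $L(k):\Hi\to\bigwedge^m\Hi$ by
\[
L(k)w=\ph_1(k)\wedge\dots\wedge\ph_{m-1}(k)\wedge Q(k)w ,
\]
where a wedge product of orthonormal vectors is normalized to have norm one. This
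is a partial isometry from the line $\Ran Q(k)$ onto the line $\Ran\widehat P(k)$.
It is smooth in $k$, and $L(k+\la)=\widehat\tau(\la)^{-1}L(k)\,\tau(\la)$. Therefore
$\ph_m:=L^*\Psi$ is a unit section of $Q$, and it completes the basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th main}, part $\mathrm{(B)}$]
If $\dim\Hi<\infty$ and $d\le3$, apply (A) to $P$ and, if it is nonzero, to $1-P$.
Together the two frames form a smooth equivariant orthonormal basis $\{\ph_a(k)\}$
of $\Hi$, and $U(k)=\sum_a|\ph_a(k)\rangle\langle\ph_a(0)|$ satisfies (B).

Let now $\dim\Hi=\infty$, and let $(e_n)$ be an orthonormal basis. The isometry
$\Phi(k):\CC^m\to\Hi$ with columns $\tau(k)\ph_a(k)$ is smooth and periodic. Its
columns thus range over a compact set, on which $\langle e_n,\cdot\rangle\to0$
uniformly. So for large $n$ the isometry $J$ with columns $e_{n+1},\dots,e_{n+m}$
satisfies $\|\Phi(k)^*J\|<1$ for all $k$. Put
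\begin{equation}\label{reflection}
D=J-\Phi,\qquad M=D^*J=1-\Phi^*J,\qquad R=1-DM^{-1}D^* .
\end{equation}
Then $R$ is smooth and periodic, and $RJ=J-D=\Phi$. Since $D^*D=M+M^*$, multiplying
out gives $R^*R=RR^*=1$. The map $U(k)=\tau(k)^{-1}R(k)R(0)^*$ is therefore smooth,
unitary and equivariant. It sends each $\ph_a(0)$ to $\ph_a(k)$, which gives (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th analytic}]
The maps above and in Section~\ref{Sec lemmas} are built from $P$ and $\tau$ by
finitely many operations of the following types: bounded real-multilinear maps,
affine substitutions in $k$, inverses, exponentials, square roots of positive
functions, arguments of functions of modulus one, and solving a linear ordinary
differential equation with parameters. Each preserves real analyticity. Thus
$\tau(k)\ph_a(k)$ and $\tau(k)U(k)$ are real analytic and periodic, so they extend
holomorphically to a strip. The factor $\tau(k)^{-1}$ is entire.
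\end{proof}

\subsection{Two lemmas}\label{Sec lemmas}

\begin{lemma}\label{Lem trial}
If $\mathrm{(P)}$ holds and $d<2m$, then $P$ has a unit section.
\end{lemma}

\begin{proof}
For every $v\in\Hi$ the map
\[
s_v(k)=P(k)\,\tau(k)^{-1}v
\]
is a section. It suffices to find $v$ such that $s_v$ has no zero, and to normalize.

Take $v=\sum_n2^{-n}g_ne_n$, where $(e_n)$ is an orthonormal basis of $\Hi$ and the
$g_n$ are independent standard complex Gaussian variables. The covariance
$K=\sum_n4^{-n}|e_n\rangle\langle e_n|$ of $v$ is injective. For fixed $k$, the vector
$s_v(k)$ is Gaussian in $\Ran P(k)\cong\CC^m$, with covariance
$P(k)\tau(k)^{-1}K\tau(k)P(k)$. The $m$ eigenvalues of this operator on $\Ran P(k)$
are positive and continuous in $k$. Hence the density of $s_v(k)$ is bounded by a
constant $c$, uniformly for $k\in Y:=[-1,1]^d$. By Tonelli's theorem, and because
$d<2m$,
\[
\mathbb E\int_Y\frac{dk}{\|s_v(k)\|^{d}}\ \le\
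|Y|\Big(1+c\int_{\{w\in\CC^m:\,|w|<1\}}\frac{dw}{|w|^{d}}\Big)<\infty .
\]
Fix a $v$ for which the integral over $Y$ is finite. If $s_v$ had a zero, then by
equivariance it would have one at an interior point $k_0$ of $Y$. We would have
$\|s_v(k)\|\le\mathrm{const}\,|k-k_0|$ on $Y$, and the integral would diverge.
\end{proof}

\begin{lemma}\label{Lem line}
If $\mathrm{(P_1)}$--$\mathrm{(P_3)}$ hold and $m=1$, then $P$ has a unit section $\ph$
with $\ph(-k)=C\ph(k)$.
\end{lemma}

\begin{proof}
We use induction on $d$. For $d=0$, a unit vector $u\in\Ran P(0)$ satisfies
$Cu=\E^{2\I\alpha}u$ for some real $\alpha$, and we take $\ph=\E^{\I\alpha}u$.

For $d\ge1$ write $k=(q,t)\in\R^{d-1}\times\R$, and let $\psi(q,0)$ be the section
given by the induction hypothesis on $\{t=0\}$. Extend it to a smooth map on $\R^d$
by solving the linear equation of parallel transport,
\begin{equation}\label{transport}
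\partial_t\psi=G\psi,\qquad G=[\partial_tP,P].
\end{equation}
As $G^*=-G$, we have $\|\psi\|=1$. The identity $P^2=P$ and the hypotheses
$\mathrm{(P_3)}$ and $\mathrm{(P_2)}$ give, respectively,
\[
\partial_tP=[G,P],\qquad G(-k)=-C\,G(k)\,C^{-1},\qquad
G(k+\la)=\tau(\la)^{-1}G(k)\,\tau(\la).
\]
Consequently the three maps
\[
P(k)\psi(k),\qquad C^{-1}\psi(-k),\qquad \tau(\la)\psi(k+\la)
\]
also solve \eqref{transport}. For $\la\in\Z^{d-1}\times\{0\}$ all three agree with
$\psi$ at $t=0$, hence everywhere. So $\psi$ has all the required properties, except
equivariance under $\la_d=(0,\dots,0,1)$.

The unit vectors $\tau(\la_d)\psi(q,1)$ and $\psi(q,0)$ lie on the same line. They
differ by a factor $\E^{\I\theta(q)}$, where $\theta:\R^{d-1}\to\R$ can be chosen
smooth. By uniqueness for \eqref{transport} again,
\begin{equation}\label{phase}
\tau(\la_d)\,\psi(q,t+1)=\E^{\I\theta(q)}\,\psi(q,t)\qquad\text{for all }q,t.
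\end{equation}

We claim that $\theta$ is even and periodic. The Berry potential
$\A=\mathrm{Im}\,\langle\psi,\nabla_q\psi\rangle$ is periodic in $q$. It is even in
$k$, because $\psi(-k)=C\psi(k)$ implies
$\langle\psi,\nabla_q\psi\rangle(-k)=-\overline{\langle\psi,\nabla_q\psi\rangle(k)}$.
Differentiating \eqref{phase} with respect to $q$ at $t=-\frac12$, we find
\[
\nabla\theta(q)=\A(q,\tfrac12)-\A(q,-\tfrac12)=\A(q,\tfrac12)-\A(-q,\tfrac12).
\]
Thus $\nabla\theta$ is odd, so $\theta$ is even. Also $\nabla\theta$ is periodic, so
$\theta(q+\mu)-\theta(q)$ is constant for each $\mu\in\Z^{d-1}$. Taking $q=-\mu/2$
shows that the constant is zero, which proves the claim.

Now set $\ph(q,t)=\E^{-\I t\theta(q)}\psi(q,t)$. This map is equivariant in $t$ by
\eqref{phase}, and in $q$ because $\theta$ is periodic. It satisfies
$\ph(-k)=C\ph(k)$ because $\theta$ is even.
\end{proof}

The proofs of Theorems~\ref{Th main} and~\ref{Th analytic} are now complete.

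\subsection{The exceptional case}

The following example explains the exception in (B). It uses standard facts about
Chern classes, and nothing else in the paper depends on it.

\begin{proposition}\label{Prop example}
For $d=9$ and $\Hi=\CC^5$ there is a family of rank one that satisfies
$\mathrm{(P_1)}$--$\mathrm{(P_3)}$ with $C^2=1$, but not $\mathrm{(B)}$.
\end{proposition}

\begin{proof}
Let $\tau=1$, let $C$ be complex conjugation, and fix a real unit vector $e\in\CC^5$.
Choose a closed ball $B\subset\T^9=\R^9/\Z^9$ disjoint from $-B$, and a smooth map
$u:B\to S^9\subset\CC^5$ of degree one that equals $e$ near $\partial B$. Extend it by
$u(k)=\overline{u(-k)}$ on $-B$, and by $e$ elsewhere. Both $k\mapsto-k$ on $\T^9$
and conjugation on $S^9$ reverse orientation, so $u:\T^9\to S^9$ has degree two. The
family $P=|u\rangle\langle u|$ satisfies $\mathrm{(P_1)}$--$\mathrm{(P_3)}$, and
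$u(0)=e$.

Suppose that (B) holds. After multiplying $U$ by a smooth periodic function of
modulus one, we have $U(k)e=u(k)$. Glue the ends of $\T^9\times[0,1]\times\CC^5$ by
$(k,1,w)\sim(k,0,U(k)w)$ to obtain a bundle $F$ over $\T^{10}$. The signed number of
zeros of its section $(1-t)u(k)+te$ is $\pm\deg u$, so $\int c_5(F)=\pm2$. The base is
covered by two open sets over which $F$ is trivial, so all products of Chern
classes of positive degree vanish. The Chern character therefore satisfies
\[
\int_{\T^{10}}\mathrm{ch}(F)=\frac1{4!}\int_{\T^{10}}c_5(F)=\pm\frac1{12}.
\]
But by the index theorem \cite{AS}, on a flat torus of even dimension
$\int\mathrm{ch}(F)$ is, up to sign, the index of the Dirac operator twisted by $F$.
It is thus an integer, a contradiction.
\end{proof}

\section{Application to Schr\"odinger operators}\label{Sec Schr}

Let $V_\Gamma$ in \eqref{Hamiltonian} be real, periodic with respect to a lattice
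$\Gamma$, and infinitesimally bounded with respect to $-\Delta$. In the
Bloch-Floquet-Zak representation the fibers of $H$ are
\[
H(k)=(-\I\nabla_y+k)^2+V_\Gamma(y)\qquad\text{on }\ \Hi=L^2(\R^d/\Gamma).
\]
Take for $\Lambda$ the dual lattice, for $\tau(\la)$ multiplication by
$\E^{\I\la\cdot y}$, and for $C$ complex conjugation. Then
\begin{equation}\label{symmetries}
H(k+\la)=\tau(\la)^{-1}H(k)\,\tau(\la),\qquad H(-k)=C\,H(k)\,C^{-1}.
\end{equation}
In particular the ordered eigenvalues $E_j(k)$ are periodic and even. Suppose that
$E_n(k),\dots,E_{n+m-1}(k)$ are separated from the other eigenvalues for every $k$.
Their spectral projector $P(k)$ is real analytic by the Riesz formula, and it
inherits $\mathrm{(P_2)}$ and $\mathrm{(P_3)}$ from \eqref{symmetries}. For $d\le3$,
Theorem~\ref{Th analytic} provides analytic equivariant quasi-Bloch functions. By
the Paley-Wiener theorem, the corresponding Wannier functions are exponentially
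localized.

\section{Application to Dirac operators}\label{Sec Dirac}

For $d=3$, and a real periodic $V_\Gamma$ that is infinitesimally bounded with respect
to $-\I\nabla$, consider the fibers
\[
H(k)=(-\I\nabla_y+k)\cdot\alpha+\beta+V_\Gamma(y)\qquad
\text{on }\ \Hi=L^2(\R^3/\Gamma)\otimes\CC^4 .
\]
In the standard representation the Dirac matrices $\alpha_1,\alpha_3,\beta$ are real
and $\alpha_2$ is imaginary. The anticommutation relations then give
\eqref{symmetries}, with the same $\tau$ and with $C\psi=\alpha_1\alpha_3\overline\psi$.
Here $C^2=-1$. This is the fermionic case treated in \cite{MP}, and it is covered
above because the value of $C^2$ was never used. Theorems~\ref{Th main}
and~\ref{Th analytic} thus apply to every isolated finite group of Bloch-Dirac bands
whose set of energies is periodic and even in $k$. The associated Bloch-Dirac
bundle is trivial.

\end{document}
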